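\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\proof}{\noindent{\it Proof}. }
\newcommand{\qed}{\hfill Q.E.D.\medskip}

\begin{document}

\title{A Short Proof of Zhang's Theorem on Threefolds\\ with Vanishing Hodge Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ be a smooth complex threefold with a nonconstant regular function and with $H^i(Y,\Omega^j_Y)=0$ for $i>0$. J.~Zhang showed that $Y$ fibres over an affine curve and that the fibres inherit the vanishing. Moreover, one smooth non-affine fibre forces a smooth completion to have Kodaira dimension $-\infty$ and $D$-dimension $1$, where $D$ is the boundary. We give a short proof of this theorem and of the affineness criterion and the converse that accompany it. The proof does not use Mohan Kumar's classification of surfaces, formal duality, or the invariance of plurigenera.
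\end{abstract}

\noindent Mathematics Subject Classification. 14J30, 14F17, 14C20.

\begin{center}\large 0. Introduction\end{center}

Say that $W$ has \emph{vanishing Hodge cohomology} if $H^i(W,\Omega^j_W)=0$ whenever $i>0$ and $j\ge 0$. Serre [Se] asked whether a complex manifold with this property must be Stein, and Peternell [P] posed the algebraic version, with ``affine'' in place of ``Stein''. The answer to the algebraic question is yes for curves. For smooth surfaces, Mohan Kumar [Ku] found exactly three possibilities:

(1) affine surfaces;

(2) the complement of the distinguished section in the ruled surface over an elliptic curve defined by the nonsplit extension of $\cO$ by $\cO$;

(3) the complement, in a rational surface, of an anticanonical divisor of type $\tilde D_8$ or $\tilde E_8$ with nontorsion normal bundle.

Zhang [Z1] took up dimension three, in the following setting.

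\medskip
{\bf (BA)} $Y$ is a smooth threefold with a nonconstant regular function, $X$ is a smooth completion of $Y$, and $D$ is an effective normal crossing divisor with support $X-Y$.

\medskip
\noindent{\bf Proposition} {\it The pair $(X,D)$ can be chosen so that there is a surjective morphism $f:X\to\bar C$ with connected fibres, where $\bar C$ is a smooth projective curve and $C=f(Y)$ is an affine open subset. The general fibres of $f$ and of $f|_Y$ are smooth and connected.}

\medskip
Fix any such $f$, and write $X_y=f^{-1}(y)$, $S_y=X_y\cap Y$ and $D_y=X_y\cap D$. We prove the two main theorems of [Z1].

\medskip
\noindent{\bf Theorem A} {\it Suppose that $Y$ has vanishing Hodge cohomology.

{\rm(1)} Every fibre $S_y$, $y\in C$, has vanishing Hodge cohomology.

{\rm(2)} If $X_{y_0}$ is smooth and $S_{y_0}$ is not affine for some $y_0\in\bar C$, then $\kappa(X)=-\infty$ and $\kappa(D,X)=1$.

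{\rm(3)} If some $S_y$ is not affine, neither is $Y$. Moreover, $Y$ is affine exactly when $h^1(X,\varinjlim F(nD))<\infty$ for all coherent sheaves $F$ on $X$.}

\medskip
For the converse, let $F_n$ stand for $\Omega^j_X(nD)$ or for $\Omega^j_X(\log D)(nD)$.

\medskip
\noindent{\bf Theorem B} {\it Suppose that, for each $j$, the sheaf $\varinjlim R^1f_*F_n$ vanishes on $C$ and one of the following holds:

{\rm(a)} $\varinjlim R^2f_*F_n$ vanishes on $C$;

{\rm(b)} for every $y\in C$, $D_y$ is a curve and $\varinjlim H^2(X_y,F_n|_{X_y})=0$.

\noindent Then $Y$ has vanishing Hodge cohomology.}

\medskip
The difficulty lies in A(2). In [Z1] it is deduced from the classification above, Iitaka's deformation theorems and the addition inequality for $D$-dimensions. The sequel [Z3] also relies on the classification. Only two properties of a non-affine smooth fibre are really needed: its regular functions are constant, and its completion has no pluricanonical forms. Mohan Kumar reaches the second after some twenty lemmas. He uses Zariski decomposition, treats torsion and nontorsion normal bundles separately, and in the torsion case studies the Picard groups of the thickenings of the boundary and then the Albanese map.

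We prove both properties directly, from two observations. First, an ample class dies in $H^1(\Omega^1)$ of the open surface, so it dies once poles of some fixed order are allowed. Hence no line bundle of positive degree is trivial on a certain fixed thickening of the boundary. This one fact replaces the case analysis. Second, the ample class is represented on the open surface by an algebraic $2$-form. A pluricanonical form would force this $2$-form to be regular on the completion, which is impossible.

Several ingredients come from [Ku]: the boundary divisor orthogonal to its components, the plan of bounding $h^1$ of its multiples and applying Riemann--Roch, and the use of algebraic de Rham cohomology. Chern classes on thickenings also appear there, in the opposite direction, to verify the vanishing for surfaces of type (3). The minimal subdivisor argument in Lemma 4 is a variant of one in [Ku] and in Mumford [Mu]. Lemma 2 is a theorem of Goodman and Hartshorne [GH], and the vanishing of $H^2$ in Theorem 1 is a case of Lichtenbaum's theorem [Kl]. We include short proofs of both and claim no novelty for them.

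Section 1 contains the lemmas, including all the work on surfaces. Section 2 constructs $f$, and Section 3 proves Theorems A and B.

\medskip
{\bf Convention} Varieties are irreducible, separated and defined over $\C$. Fibres are scheme-theoretic. We write $\cO(W)=H^0(W,\cO_W)$.

\begin{center}\large 1. Preliminary lemmas\end{center}

We recall four standard facts.

(i) Let $D$ be an effective Cartier divisor on a variety $W$, let $\iota:W-D\to W$ be the inclusion, and let $F$ be coherent on $W$. Locally $\iota$ inverts an equation of $D$, so $\iota$ is affine and $\iota_*\iota^*F=\varinjlim F(nD)$. Therefore
\begin{equation}\label{lim}
H^i(W-D,F)=H^i(W,\varinjlim F(nD))=\varinjlim H^i(W,F(nD)).
\end{equation}

(ii) A coherent sheaf on a noetherian scheme has a finite filtration whose quotients are nonzero ideal sheaves $I\subset\cO_Z$ of integral closed subschemes $Z$ ([St], Tag 01YF).

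(iii) A closed subscheme of dimension at most $1$ in a variety is affine if it contains no complete curve ([H], Exercise IV.1.4).

(iv) A line bundle $L$ with transition functions $g_{ab}$ on a smooth variety $W$ has a class $c(L)=[dg_{ab}/g_{ab}]\in H^1(W,\Omega^1_W)$, compatible with pull-back. On a projective curve this class is the degree. On a projective surface the cup product of two such classes is the intersection number ([H], Exercises III.7.4 and V.1.8).

\begin{lemma}
A smooth variety $W$ with $H^1(W,\Omega^1_W)=0$ contains no complete curve.
\end{lemma}
\proof Let $\Gamma\subset W$ be a complete integral curve. On an affine open set meeting $\Gamma$, take a function that vanishes at a point of $\Gamma$ but not identically on $\Gamma$. The closure of its zero set is a divisor $Z$ that meets $\Gamma$ without containing it. Then $c(\cO(Z))$ has nonzero pull-back to the normalization of $\Gamma$, a contradiction.\qed

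\begin{lemma}[Goodman, Hartshorne]
Let $W$ be a variety containing no complete curve. If $h^1(W,G)<\infty$ for all coherent $G$, then $W$ is affine.
\end{lemma}
\proof By Serre's criterion it suffices to show $H^1(W,G)=0$. We use induction on $d=\dim\operatorname{Supp}G$, the case $d=0$ being clear. By (ii) we may assume $G\subset\cO_Z$, with $Z$ integral of dimension $d>0$.

Choose a closed integral curve $\Gamma\subset Z$. By (iii), $\cO(\Gamma)$ has infinite dimension, while the cokernel of $\cO(W)\to\cO(\Gamma)$ embeds in the finite-dimensional space $H^1(W,I_\Gamma)$. So some $g\in\cO(W)$ is nonconstant on $Z$. For every $\lambda\in\C$, multiplication by $g-\lambda$ is injective on $G$, and its cokernel has support of dimension less than $d$. By induction $g-\lambda$ is surjective on $H^1(W,G)$. Thus $g$ acts on this finite-dimensional space without eigenvalues, and the space is zero.\qed

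For the rest of this section, $V$ is a smooth projective surface with canonical divisor $K$ and an ample divisor $H$. We let $B=B_1\cup\dots\cup B_r$ be a union of distinct integral curves on $V$, and assume that $S=V-B$ \emph{has vanishing Hodge cohomology and is not affine}. By Lemma 1, every curve on $V$ meets $B$.

\begin{lemma}
The curve $B$ is connected. Every class in $H^2(S,\C)$ is represented by a regular $2$-form on $S$, and the kernel of $H^2(V,\C)\to H^2(S,\C)$ is spanned by the classes $[B_i]$.
\end{lemma}
\proof The singular cohomology of a smooth variety is the hypercohomology of its algebraic de Rham complex (Grothendieck [G]). By the vanishing, $H^*(S,\C)$ is therefore the cohomology of
$$\cO(S)\to H^0(S,\Omega^1_S)\to H^0(S,\Omega^2_S).$$
This gives the statement on $2$-forms, and also $H^3(S,\C)=0$. By Lefschetz duality, the sequence of the pair $(V,S)$ with complex coefficients contains
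$$H_2(B)\to H^2(V)\to H^2(S)\qquad\mbox{and}\qquad H^3(S)\to H_0(B)\to H^4(V)=\C.$$
The other two statements follow.\qed

\begin{lemma}
There is an effective divisor $E$ with support $B$ such that $E\cdot B_i=0$ for all $i$, and $K\cdot E\le0$.
\end{lemma}
\proof \emph{Step 1: choice of $E$.} Finitely many vectors of $\Q^r$ either lie in an open half-space or satisfy a nontrivial relation with nonnegative rational coefficients (Gordan's theorem, [Sc], \S7.8). Apply this to the unit vectors together with the rows of the matrix $(B_i\cdot B_l)$.

In the first case we get an effective divisor $P$ with support $B$ and all $P\cdot B_i>0$. Since every other curve meets $B$, the Nakai--Moishezon criterion makes $P$ ample, so $S$ is affine. Hence the second case holds: there is an effective divisor $E\ne0$, supported in $B$, with
$$E\cdot B_i\le0\quad\mbox{for all }i.$$
Its support is all of $B$, because of the following remark.

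\smallskip
$(*)$ \emph{A nonzero effective $\Q$-divisor $G$ supported in $B$, with all $G\cdot B_i\le0$, has support $B$.}
\smallskip

\noindent Otherwise, as $B$ is connected, some $B_i$ outside $G$ would meet $G$, giving $G\cdot B_i>0$.

\medskip
\emph{Step 2: there is a $k\ge1$ such that $L\cdot H=0$ for every line bundle $L$ on $V$ that is trivial on the subscheme $kE$.} Since $H^1(S,\Omega^1_S)=0$, formula (\ref{lim}) shows that $c(H)$ maps to zero in $H^1(V,\Omega^1_V(mE))$ for some $m\ge0$. Put $k=m+1$.

If $L|_{kE}$ is trivial, lift the trivialization locally. The resulting transition functions $g_{ab}$ are congruent to $1$ modulo $\cO_V(-kE)$, so the $dg_{ab}/g_{ab}$ are sections of $\Omega^1_V(-mE)$. Thus $c(L)\cup c(H)$ can be computed through the pairing
$$H^1(V,\Omega^1_V(-mE))\times H^1(V,\Omega^1_V(mE))\to H^2(V,\Omega^2_V),$$
where the second argument is zero. By (iv), $L\cdot H=0$.

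\medskip
\emph{Step 3: $h^1(V,\cO_V(nE))$ is bounded for $n\ge0$.} Fix $n$, let $\iota:S\to V$ be the inclusion, and put $Q=\iota_*\cO_S/\cO_V(nE)$. Since $H^1(V,\iota_*\cO_S)=H^1(S,\cO_S)=0$, we have $h^1(\cO_V(nE))\le h^0(Q)$. The sheaf $Q$ is the union of the subsheaves
$$Q_A=\cO_V(nE+A)/\cO_V(nE),$$
where $A$ runs over the effective divisors supported in $B$. We claim that $H^0(Q)=H^0(Q_{kE})$.

Let $0\ne\phi\in H^0(Q)$, and choose $A$ minimal with $\phi\in H^0(Q_A)$. Put $L=\cO_V(nE+A)$, so that $Q_A=L|_A$. If $B_i$ is a component of $A$, then by minimality $\phi$ has nonzero image in $Q_A/Q_{A-B_i}=L|_{B_i}$. Hence $L\cdot B_i\ge0$, and so $A\cdot B_i\ge -nE\cdot B_i\ge0$. For the other $B_i$, the inequality $A\cdot B_i\ge0$ is automatic.

Let $t>0$ be the least rational number with $tE\ge A$. Then $tE-A$ is effective, omits some $B_i$, and has nonpositive degree on every $B_i$. By $(*)$, $A=tE$. Now every $B_i$ is a component of $A$, and
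$$0\le L\cdot B_i=(n+t)\,E\cdot B_i\le0.$$
A nonzero section of a line bundle of degree zero on an integral projective curve has no zeros. So $\phi$ trivializes $L|_A$. But $L\cdot H=(n+t)E\cdot H>0$, so Step 2 gives $t<k$. This proves the claim.

Build up $kE$ by adding one curve at a time, in an order independent of $n$. This filters $Q_{kE}$ with quotients of the form $\cO_V(nE+A')|_{B_i}$, of degree at most $A'\cdot B_i$. A line bundle of degree $d$ on an integral projective curve has $h^0\le\max(d+1,0)$. Hence $h^0(Q_{kE})$ is bounded independently of $n$.

\medskip
\emph{Step 4.} By Step 3 and Riemann--Roch,
$$\chi(\cO_V(nE))=\chi(\cO_V)+\tfrac12\,(n^2E^2-n\,K\cdot E)$$
is bounded below for $n\ge0$. Now $E^2$ is a positive combination of the numbers $E\cdot B_i\le0$. So all of these numbers vanish, and then $K\cdot E\le0$.\qed

\begin{lemma}
We have $\cO(S)=\C$, and $H^0(V,\cO_V(mK))=0$ for all $m>0$.
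\end{lemma}
\proof Take $E$ as in Lemma 4. If $L$ is a line bundle on $V$ with $L\cdot E\le0$, then a nonzero section $s\in H^0(S,L)$ has no zeros on $S$. Indeed, in the divisor of $s$ on $V$, the components inside $B$ contribute $0$ to $L\cdot E$, while any other component would contribute a positive amount.

Applying this to $g-g(p)$, where $g\in\cO(S)$ and $p\in S$, gives $\cO(S)=\C$.

Suppose that $0\ne\sigma\in H^0(V,\cO_V(mK))$. Since $K\cdot E\le0$, $\sigma$ has no zeros on $S$. By Lemma 3, some regular $2$-form $\eta$ on $S$ represents $[H]|_S$. Then $\eta^{\otimes m}/\sigma\in\cO(S)=\C$, so $\eta$ has no poles on $V$. By Lemma 3 again, the class $[H]-[\eta]\in H^2(V,\C)$ is a combination of the $[B_i]$, so it has degree zero on $E$. A holomorphic $2$-form integrates to zero over a curve. Hence $H\cdot E=0$, which contradicts the ampleness of $H$.\qed

\begin{center}\large 2. Construction of the morphism from $X$ to $\bar C$\end{center}

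The construction is that of [Z1].

\medskip
\noindent{\it Proof of the Proposition}. Let $g\in\cO(Y)$ be nonconstant. By the theorems of Nagata and Hironaka, there is a pair $(X,D)$ as in (BA) such that $g$ extends to a morphism $X\to\mathbb{P}^1$. Let $X\stackrel{f}{\to}\bar C\to\mathbb{P}^1$ be its Stein factorization. The curve $\bar C$ is normal, hence smooth, so $f$ is flat and $C=f(Y)$ is open. Since $C$ omits the points over $\infty$, it is affine. By generic smoothness a general $X_y$ is smooth. Being connected it is irreducible, and so is its open subset $S_y$.\qed

For a vector bundle $F$ on $X$ and $y\in\bar C$, there is an injection, natural in $F$,
\begin{equation}\label{inj}
R^if_*F\otimes\C(y)\hookrightarrow H^i(X_y,F|_{X_y}).
\end{equation}
It comes from the long exact sequence of $0\to F\stackrel{u}{\to}F\to F|_{X_y}\to0$ over a neighbourhood of $y$, where $u$ is a local parameter at $y$.

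\medskip
{\bf Remark 1} Since $\cO(Y)=\bigcup_nH^0(X,\cO_X(nD))$, the $D$-dimension $\kappa(D,X)$ is the transcendence degree of $\cO(Y)$ over $\C$. Like $\kappa(X)$, it does not depend on the completion.

\begin{center}\large 3. Structure of $Y$ with nonconstant regular functions\end{center}

We start with Theorem A(1).

\begin{theorem}
If $Y$ has vanishing Hodge cohomology, then so does every fibre $S=S_y$, $y\in C$, and so does $S_{\rm red}$.
\end{theorem}
\proof As $C$ is affine, $\cO_C(-y)$ is a direct summand of a free module of finite rank. So $\Omega^j_Y(-S)$ is a direct summand of a finite sum of copies of $\Omega^j_Y$, and has no higher cohomology. Therefore $\Omega^j_Y|_S$ has none. In particular $H^2(S,\cO_S)=0$.

Next, $H^2(S,G)=0$ for every coherent sheaf $G$ on $S$. By (ii) we may assume $G\subset\cO_Z$ is a nonzero ideal, with $Z\subset S$ integral. Since $\dim S=2$, the functor $H^2$ is right exact, so $H^2(\cO_Z)=0$. The sheaf $\cO_Z/G$ has support of dimension at most $1$, so $H^1(\cO_Z/G)=0$ by Lemma 1 and (iii). Hence $H^2(G)=0$.

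It follows that no coherent quotient of $\Omega^j_Y|_S$ has higher cohomology. Both $\Omega^j_S$ and $\Omega^j_{S_{\rm red}}$ are such quotients.\qed

The converse is Theorem B, which holds for each $j$ separately.

\begin{theorem}
If the hypotheses of Theorem B hold for one value of $j$, then $H^i(Y,\Omega^j_Y)=0$ for that $j$ and all $i>0$.
\end{theorem}
\proof Put $M^i_n=H^i(f^{-1}(C),F_n)=H^0(C,R^if_*F_n)$, a finitely generated $\cO(C)$-module. By (\ref{lim}),
$$H^i(Y,\Omega^j_Y)=\varinjlim M^i_n=H^0(C,\varinjlim R^if_*F_n).$$
For a proper morphism, the higher direct images of a coherent sheaf vanish above the fibre dimension ([St], Tag 02V7). This settles $i\ge3$. The hypotheses settle $i=1$, and also $i=2$ in case (a).

In case (b), $F_{n+1}/F_n$ is supported on $D$, whose fibres over $C$ are curves. So the maps $M^2_n\to M^2_{n+1}$ are surjective, and $M=\varinjlim M^2_n$ is finitely generated. By (\ref{inj}), $M\otimes\C(y)$ embeds in $\varinjlim H^2(X_y,F_n|_{X_y})=0$ for every $y\in C$. Nakayama's lemma gives $M=0$.\qed

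We turn to affineness, which is Theorem A(3).

\begin{theorem}
Let $Y$ have vanishing Hodge cohomology. Then $Y$ is affine if and only if $h^1(X,\varinjlim F(nD))<\infty$ for all coherent $F$ on $X$. In that case every $S_y$ is affine.
\end{theorem}
\proof By (\ref{lim}) the number in question is $h^1(Y,F|_Y)$, which is zero if $Y$ is affine. Conversely, every coherent sheaf on $Y$ extends to a coherent sheaf on $X$, so Lemmas 1 and 2 apply. The last statement holds because $S_y$ is closed in $Y$.\qed

It remains to prove Theorem A(2).

\begin{theorem}
Let $Y$ have vanishing Hodge cohomology. If $X_{y_0}$ is smooth and $S_{y_0}$ is not affine, then $\kappa(X)=-\infty$ and $\cO(Y)=\cO(C)$. In particular $\kappa(D,X)=1$.
\end{theorem}
\proof Put $V=X_{y_0}$ and $S=S_{y_0}$. The surface $V$ is smooth, connected and complete, hence projective ([H], II.4.10.2). As $S$ is not empty, $y_0\in C$ and $V-S$ is the support of the divisor $D|_V$. By Theorem 1, Lemma 5 applies to $S\subset V$.

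For a line bundle $L$ on $X$, the coherent sheaf $f_*L$ is torsion free, hence locally free, and (\ref{inj}) gives
$$\operatorname{rank}f_*L\le h^0(V,L|_V).$$
Take $L=\cO_X(mK_X)$ with $m>0$. A fibre has trivial normal bundle, so $L|_V\cong\cO_V(mK_V)$, which has no sections. Thus $f_*L=0$, and $\kappa(X)=-\infty$.

Take $L=\cO_X(nD)$ with $n\ge0$. Then $H^0(V,L|_V)\subset\cO(S)=\C$, so $f_*L$ has rank at most $1$. Any $g\in H^0(X,L)$ is therefore a multiple of the section $1$ by a rational function on $\bar C$. This function has no pole on $C=f(Y)$, because $g$ has none on $Y$. Hence $\cO(Y)=\cO(C)$, and $\kappa(D,X)=1$ by Remark 1.\qed

{\bf Example} The hypothesis of Theorem 4 does occur. As noted in [Z1], if $S$ is a surface of type (2) or (3) and $C$ is a smooth affine curve, then $S\times C$ has vanishing Hodge cohomology by the K\"unneth formula, and no fibre over $C$ is affine. Examples that are not products are constructed in [Z2].

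\end{document}
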